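\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}

\newcommand{\ka}{\kappa}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\cc}[1]{\mathfrak{#1}(\kappa)}
\newcommand{\res}{\mathord{\restriction}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
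\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{frontmatter}

\title{Cardinal characteristics at $\ka$ in a submodel of a Mathias extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brooke-Taylor, Fischer, Friedman and
Montoya that, for a supercompact cardinal $\ka$, the ultrafilter number
$\cc{u}$ and many other characteristics at $\ka$ can share a prescribed regular
value below $2^\ka$. We add pseudointersections to all small families of subsets
of $\ka$ and then pass to an intermediate model. The iteration makes no
reference to ultrafilters. The argument also removes a hypothesis on cardinal
arithmetic from the result about $\cc{i}$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Most cardinal characteristics of the continuum have a counterpart at a regular
uncountable cardinal $\ka$, and these counterparts have received much attention
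following the work of Cummings and Shelah \cite{CS}. One that is hard to keep
below $2^\ka$ is $\cc{u}$, the least size of a base of a uniform ultrafilter on
$\ka$. For $\ka=\omega$, Kunen's method is to iterate Mathias forcing along an
increasing chain of ultrafilters. For measurable $\ka$ the difficulty lies at
stages of small cofinality, where the chain need not extend to a $\ka$-complete
ultrafilter.

The known remedy starts from a supercompact cardinal and makes the iteration
anticipate the restrictions of the final ultrafilter. According to \cite{BCGHP},
the first construction is in unpublished work of Carlson and Woodin; see also
\cite{GiS}. Garti and Shelah \cite{GaS} observed that the method of
D\v{z}amonja and Shelah \cite{DS} gives $\cc{u}=\ka^+<2^\ka$, and the details
appear in \cite{BT}. Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM}
choose the ultrafilters generically, in an iteration with three kinds of support,
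and interleave further posets to control other characteristics. In
\cite{CDMMS,BCGHP} the choices are guided by a diamond sequence. Benhamou and
Goldberg \cite{BG} showed that an ultrafilter generated by a tower already
determines $\cc{u}$, $\cc{b}$, $\cc{d}$, $\cc{s}$ and $\cc{r}$. They do not treat
the other characteristics of \cite{BFFM}.

Our proof needs no anticipation. We first force, with ordinary ${<}\ka$-supports,
a set almost contained in each family of at most $\Gamma$ subsets of $\ka$, where
$\Gamma$ is the intended value of $2^\ka$. One master condition then gives an
ultrafilter in which any $\Gamma$ sets have a pseudointersection. Now $2^\ka$ is
too large, so we pass to the union of a chain of intermediate models, each with
$\Gamma$ subsets of $\ka$. The trace of the ultrafilter on such a model is a
small family, so it has already been dealt with, whether or not it belongs to
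that model. The witnesses for the other characteristics also come from
pseudointersections, and no further iterands are needed. Section~3 builds the
model, Section~4 contains the combinatorics, and Section~5 computes the
characteristics.

Several ingredients are borrowed. Putting an extra ordinal into the stems of a
master condition is the device of the constructions above; see
\cite[Section~3]{BFFM}. Controlling characteristics by intersecting a poset with
a chain of elementary submodels is the method of Goldstern, Kellner, Mej\'ia and
Shelah \cite{GKMS}. The passage from a filter with Cohen quotient to a maximal
independent family is due to Kunen \cite{Kunen}; see Eskew and Fischer
\cite[Section~3]{EF}. Lemmas~\ref{dense} and~\ref{separate} adapt classical
arguments about $\mathfrak p$, for which see \cite{Blass}.

\begin{thm}\label{main}
Let $\ka$ be supercompact, let $\ka^*$ be regular, and assume
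$\ka<\ka^*\leq\Gamma=\Gamma^\ka$. After the Laver preparation there is a
$\ka$-directed closed, $\ka^+$-cc poset, which thus preserves all cardinals and
the supercompactness of $\ka$, forcing $2^\ka=\Gamma$ and
\begin{align*}
\ka^*&=\cc{u}=\cc{b}=\cc{d}=\cc{a}=\cc{s}=\cc{r}=\cc{i}\\
&=\add(\calM_\ka)=\cov(\calM_\ka)=\non(\calM_\ka)=\cof(\calM_\ka).
\end{align*}
If $\Gamma^{<\ka^*}=\Gamma$, it also forces
$\cc{p}=\cc{t}=\mathfrak h_\calW(\ka)=\ka^*$ for every uniform $\ka$-complete
ultrafilter $\calW$ on $\ka$.
\end{thm}

This is Theorem~1 of \cite{BFFM}, which we cite in its arXiv version, subject to
three comments. First, the assumption made there for $\cc{i}$, that
$\gamma^{<\ka}<\ka^*$ for all $\gamma<\ka^*$, is not needed. Second, cardinals
are preserved over the prepared model, exactly as in the proof in \cite{BFFM}.
Remark~\ref{prep} discusses the preparation itself. Third, \cite{BFFM} states
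$\cc{h}=\ka^*$ for the distributivity number of $\calP(\ka)/[\ka]^{<\ka}$. That
clause is false as written, because this number is $\omega$
(Remark~\ref{hfalse}). We prove it for a version relative to an ultrafilter. The
proof applies equally to any version satisfying $\cc{t}\leq\cc{h}\leq\cc{s}$,
which is all that \cite{BFFM} uses.

\section{Preliminaries}

Throughout, $\ka$ is inaccessible, and $A\subseteq^*B$ means
$|A\setminus B|<\ka$. A family of subsets of a set of size $\ka$ has the
\emph{strong intersection property} (SIP) if any fewer than $\ka$ of its members
have $\ka$ points in common. A \emph{pseudointersection} of the family is a set
$X$ of size $\ka$ with $X\subseteq^*A$ for every member $A$. A
\emph{$P_{\Gamma^+}$-filter} is a proper filter on $\ka$ which contains the
cobounded sets and contains a pseudointersection of each of its subfamilies of
size at most $\Gamma$. For $\Gamma\geq\ka$, such a filter is uniform and
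$\ka$-complete.

A poset is \emph{$\ka$-directed closed} if its directed subsets of size less than
$\ka$ have lower bounds. A \emph{nice name} always means a nice name for a subset
of $\ka$. We use Laver's theorem only through its statement.

\begin{thm}[Laver \cite{Laver}]
For supercompact $\ka$, some $\ka$-cc poset of size $\ka$ forces that $\ka$ is
\emph{indestructible}, that is, supercompact in every extension by a
$\ka$-directed closed poset.
\end{thm}

The following consequence is standard.

\begin{lem}\label{embed}
Let $\ka$ be indestructible in $V$, let $K$ be generic for a $\ka$-directed
closed poset $\RR$, and let $\rho\geq\ka$ be a cardinal. In $V[K]$ there is an
elementary $j:V\to M$ with critical point $\ka$ such that $j(\ka)>\rho$ and $M$
is transitive and closed under $\rho$-sequences from $V[K]$.
\end{lem}

\begin{proof}
In $V[K]$ take a $\rho$-supercompactness embedding $j:V[K]\to M'$, and restrict
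it to $j:V\to M=\bigcup_\alpha j(V_\alpha)$. By elementarity $M'=M[j(K)]$ is a
generic extension of $M$ by $j(\RR)$, which is $j(\ka)$-directed closed in $M$. A
$\rho$-sequence of elements of $M$ belongs to $M'$, and therefore to $M$.
\end{proof}

Recall also the lifting criterion. If $G\subseteq\PP$ is generic over $V$,
$H\subseteq j(\PP)$ is generic over $M$, and $j[G]\subseteq H$, then
$j(\tau^G)=j(\tau)^H$ defines an elementary extension $j:V[G]\to M[H]$.

\begin{defn}[Mathias forcing for a family]
Let $\calA\subseteq\calP(\ka)$ be arbitrary. The conditions of $\MM(\calA)$ are
the pairs $(s,a)\in[\ka]^{<\ka}\times[\calA]^{<\ka}$, and $s$ is called the
\emph{stem}. We let $(t,b)\leq(s,a)$ if $t\supseteq s$, $b\supseteq a$, and
$t\setminus s\subseteq A$ for all $A\in a$.
\end{defn}

Let $g$ be the union of the stems in a generic filter. If $(s,a)$ is in the
filter, then $g\setminus s\subseteq A$ for all $A\in a$. By density,
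$g\subseteq^*A$ for all $A\in\calA$, and $|g|=\ka$ if $\calA$ has the SIP.

\begin{defn}
The Cohen poset $\CC_\mu$ consists of the partial functions from $\mu$ to $2$ of
size less than $\ka$, ordered by reverse inclusion. Given subsets $y_i$ of $\ka$
for $i<\mu$, the \emph{combination} determined by $\sigma\in\CC_\mu$ is
\[
y_\sigma=\{\xi<\ka:\ \forall i\in\dom\sigma\ (\xi\in y_i\leftrightarrow\sigma(i)=1)\}.
\]
The family is \emph{independent} if all its combinations have size $\ka$.
\end{defn}

\section{The small $\cc{u}$ model}

Fix $\ka$, $\ka^*$ and $\Gamma$ as in Theorem~\ref{main}. After the Laver
preparation, add Cohen subsets $\langle y_i:i<\Gamma\rangle$ of $\ka$ with
conditions of size less than $\ka$, and call the resulting model $V$. This
forcing is $\ka$-directed closed and $\ka^+$-cc. So $\ka$ is indestructible in
$V$, and by density the $y_i$ are independent. Counting names shows that
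$2^\ka=\Gamma=\Gamma^\ka$ in $V$, and that $\Gamma^{<\ka^*}=\Gamma$ in $V$ if this
held originally.

In $V$ we define a ${<}\ka$-support iteration $\PP=\PP_\theta$. At stage $\alpha$
we take a set $\Sigma_\alpha$ of at most $\Gamma$ nice $\PP_\alpha$-names, let
$\calA_\alpha$ be the set of their values, and force with $\MM(\calA_\alpha)$.
The set added is called $g_\alpha$. The stages come in $\Gamma^+$ consecutive
blocks. In a block starting at $\beta$, the set $\Sigma_\alpha$ runs through all
sets of at most $\Gamma$ nice $\PP_\beta$-names. Conditions are regarded as
functions with domain in $[\theta]^{<\ka}$, and $G$ denotes a $\PP$-generic
filter.

\begin{lem}\label{iteration}
$\PP$ is $\ka$-directed closed and $\ka^+$-cc. In $V[G]$, every family of at most
$\Gamma$ subsets of $\ka$ equals some $\calA_\alpha$, and so has a
pseudointersection if it has the SIP.
\end{lem}

\begin{proof}
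A directed subset of $\MM(\calA)$ of size less than $\ka$ has a lower bound,
obtained by taking unions in both components. Doing this at every coordinate
gives lower bounds in $\PP$.

Call $p$ \emph{determined} if $p\res\alpha$ decides the stem of $p(\alpha)$ for
each $\alpha\in\dom p$. Given $p_0$, use closure to choose $p_{n+1}\leq p_n$
deciding all stems of $p_n$. The stem of $p_n(\alpha)$ is a $\PP_\alpha$-name, so
$p_{n+1}\res\alpha$ decides it. Hence the coordinatewise union of the $p_n$ is
determined, and determined conditions are dense. By the $\Delta$-system lemma and
$\ka^{<\ka}=\ka$, among any $\ka^+$ of them there are two with the same stems on
their common domain. Their coordinatewise union extends both.

A family of at most $\Gamma$ subsets of $\ka$ in $V[G]$ is the set of values of
some $\Sigma\in V$ consisting of at most $\Gamma$ nice names. These mention at
most $\Gamma$ conditions, so they are $\PP_\beta$-names for the start $\beta$ of
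some block. Thus $\Sigma=\Sigma_\alpha$ for some $\alpha$.
\end{proof}

The next lemma is the main step. Its case $\mu=0$ gives the ultrafilter, and its
case $\mu=\ka^*$ is needed only for $\cc{i}$.

\begin{lem}\label{key}
Let $\mu\leq\Gamma$. In $V[G]$ there is a $P_{\Gamma^+}$-filter $\calF_\mu$ such
that:
\begin{enumerate}
\item[(1)] for every $\sigma\in\CC_\mu$, the set $y_\sigma$ meets every member of
$\calF_\mu$;
\item[(2)] for every $X\subseteq\ka$ there is $\sigma\in\CC_\mu$ such that
$y_\sigma\cap X$ or $y_\sigma\setminus X$ belongs to the ideal dual to
$\calF_\mu$.
\end{enumerate}
In particular, since $y_\emptyset=\ka$, the filter $\calF_0$ is an ultrafilter.
\end{lem}

\begin{proof}
Let $c:\mu\to2$ be $\CC_\mu$-generic over $V[G]$. We first find in $V[G][c]$ an
ultrafilter $D$ on the algebra $\calP(\ka)^{V[G]}$, containing the cobounded
sets, such that
\begin{enumerate}
\item[(a)] for $\sigma\in\CC_\mu$, we have $y_\sigma\in D$ if and only if
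$\sigma\subseteq c$;
\item[(b)] for $\alpha<\theta$, if $\calA_\alpha\subseteq D$ then $g_\alpha\in D$.
\end{enumerate}

Apply Lemma~\ref{embed} to $\PP\times\CC_\mu$, with $\rho$ above $\theta$ and
$(2^\ka)^{V[G]}$, to get $j:V\to M$. The function $j(i)\mapsto c(i)$ belongs to
$M$ and has size less than $j(\ka)$. Since $j(\langle y_i:i<\mu\rangle)$ is
independent in $M$, there is $\eta\in[\ka,j(\ka))$ with
\begin{equation}\label{seed}
\eta\in j(y_i)\iff c(i)=1\qquad\text{for all }i<\mu.
\end{equation}

Define $q$ with domain $j[\theta]$ by letting $q(j(\alpha))\in M$ be a
$j(\PP_\alpha)$-name for the pair $(t,b)$, where $b$ is the set of values of the
names in $j[\Sigma_\alpha]$ and
\[
t=\begin{cases}
g_\alpha\cup\{\eta\}&\text{if $\eta$ belongs to every member of $b$,}\\
g_\alpha&\text{otherwise.}
\end{cases}
\]
By the closure of $M$, the sets $g_\alpha$ and $j[\Sigma_\alpha]$ belong to $M$,
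so such a name exists, and $q$ itself belongs to $M$. As $t$, $b$ and $\dom q$
have size less than $j(\ka)$, we have $q\in j(\PP)$.

We claim that $q\leq j(p)$ for all $p\in G$. Since $\dom j(p)=j[\dom p]$, it
suffices to prove by induction on $\alpha$ that
\[
q\res j(\alpha)\Vdash q(j(\alpha))\leq j(p(\alpha))
\qquad\text{whenever }p\in G\text{ and }\alpha\in\dom p.
\]
Take any generic filter for $j(\PP_\alpha)$ containing $q\res j(\alpha)$. By the
induction hypothesis it includes $j[G\cap\PP_\alpha]$, so $j$ lifts to
$V[G\cap\PP_\alpha]$, and then $b=j[\calA_\alpha]$. If $p(\alpha)$ has value
$(s,a)$, then $j(p(\alpha))$ has value $(s,j[a])$. Clearly $s\subseteq t$ and
$j[a]\subseteq b$. For $A\in a$ we have
$g_\alpha\setminus s\subseteq A\subseteq j(A)$, and $\eta\in t$ only if
$\eta\in j(A)$. So $(t,b)\leq(s,j[a])$, which proves the claim.

Now force with $j(\PP)$ below $q$ over $V[G][c]$, lift $j$ to $V[G]$, and put
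\[
D=\{X\in\calP(\ka)^{V[G]}:\eta\in j(X)\}.
\]
By the closure of $M$, descending sequences in $j(\PP)$ of length at most $\rho$
from $V[G][c]$ have lower bounds. Hence $D\in V[G][c]$. Property (a) follows from
\eqref{seed}. If $\calA_\alpha\subseteq D$, then $\eta$ is in the stem of
$q(j(\alpha))$, and hence in $j(g_\alpha)$. This gives (b).

Since $c$ was arbitrary, in $V[G]$ there is a $\CC_\mu$-name $\dot D$ forced to
have these properties. Let
\[
\calF_\mu=\{X\subseteq\ka:\ \Vdash_{\CC_\mu}X\in\dot D\}.
\]
This is a proper filter containing the cobounded sets. A subfamily of size at
most $\Gamma$ equals some $\calA_\alpha$, and then $g_\alpha\in\calF_\mu$ by (b).
So $\calF_\mu$ is a $P_{\Gamma^+}$-filter. Clause (1) holds because
$\sigma\Vdash y_\sigma\in\dot D$. For (2), after replacing $X$ by its complement
if necessary, choose $\sigma$ forcing $X\notin\dot D$. If $\sigma\subseteq c$
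then $X\notin D$, and otherwise $y_\sigma\notin D$ by (a). So every condition
forces $y_\sigma\cap X\notin\dot D$.
\end{proof}

We now pass to a smaller model. Let $\nu=\ka^*$ if $\Gamma^{<\ka^*}=\Gamma$, and
$\nu=\ka^+$ otherwise. Work in $V$ and fix a large regular $\chi$. Call
$N\prec H(\chi)$ \emph{suitable} if $\PP\in N$, $\ka+1\subseteq N$, $|N|=\Gamma$,
and $N$ is closed under sequences of length less than $\nu$. Since
$\Gamma^{<\nu}=\Gamma$, any $\Gamma$ elements of $H(\chi)$ lie in a suitable
model. The union of an increasing $\ka^*$-chain of suitable models is suitable.

\begin{lem}\label{submodel}
If $N$ is suitable, then $\PP\cap N$ is a $\ka$-directed closed, $\ka^+$-cc
complete suborder of $\PP$. Its nice names are exactly the nice $\PP$-names in
$N$, and $2^\ka=\Gamma$ in $V[G\cap N]$.
\end{lem}

\begin{proof}
By elementarity, compatibility in $\PP\cap N$ agrees with compatibility in $\PP$.
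So a maximal antichain of $\PP\cap N$ has size at most $\ka$ and belongs to $N$.
By elementarity it is maximal in $\PP$. Likewise, a directed subset of
$\PP\cap N$ of size less than $\ka$ belongs to $N$ and has a lower bound there. A
nice $\PP$-name has size at most $\ka$, so it is an element of $N$ if and only if
it is a subset of $N$. Finally, $|N|=\Gamma$, and $2^\ka=\Gamma$ already in $V$.
\end{proof}

We choose recursively in $V$ an increasing chain $\langle N_i:i<\ka^*\rangle$ of
suitable models, and write
\[
W_i=V[G\cap N_i],\qquad N=\bigcup_{i<\ka^*}N_i,\qquad W=V[G\cap N].
\]
Suppose that $N_i$ has been chosen and that $\PP$ forces the existence of a subset
of $\ka$ with a given property. By the maximal principle we may choose a nice name
for such a set and put the name into $N_{i+1}$. We then say that the set is
\emph{recorded at step $i$}. The sequence of chosen names lies in $V$, so a
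sequence of sets recorded in this way, one at each step, belongs to $W$.

Fix a name for the ultrafilter $\calU=\calF_0$. By Lemma~\ref{submodel},
$|\calU\cap W_i|\leq\Gamma$. At step $i$ we record a pseudointersection
$x_i\in\calU$ of $\calU\cap W_i$. In Section~5 we record three more sets at each
step; the next theorem holds whatever else is recorded.

\begin{thm}\label{small}
In $W$, we have $2^\ka=\Gamma$, and any fewer than $\ka^*$ subsets of $\ka$ all
belong to a single $W_i$. The sequence $\langle x_i:i<\ka^*\rangle$ is
$\subseteq^*$-decreasing, has the SIP, and together with the cobounded sets
generates a uniform ultrafilter. In particular $\cc{u}\leq\ka^*$.
\end{thm}

\begin{proof}
Each nice name in $N$ belongs to some $N_i$, so the first sentence follows from
Lemma~\ref{submodel} and the regularity of $\ka^*$. For $k<i$ we have
$x_k\in\calU\cap W_i$, and so $x_i\subseteq^*x_k$. The SIP holds because $\calU$
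is uniform and $\ka$-complete. If $X\in\calP(\ka)\cap W_i$, then
$x_i\subseteq^*X$ or $x_i\subseteq^*\ka\setminus X$. So the sets
$x_i\setminus\beta$, for $i<\ka^*$ and $\beta<\ka$, form a base of a uniform
ultrafilter in $W$.
\end{proof}

\section{The generalized characteristics}

This section takes place in ZFC, with $\ka$ inaccessible and $\Gamma\geq\ka$.

\subsection{Pseudointersections, towers and distributivity}

The number $\cc{p}$ is the least size of a family of subsets of $\ka$ with the SIP
and no pseudointersection. A \emph{tower} is a $\subseteq^*$-decreasing sequence
with these two properties, and $\cc{t}$ is the least length of a tower. Thus
$\cc{p}\leq\cc{t}$.

For a uniform $\ka$-complete ultrafilter $\calW$ on $\ka$, we let
$\mathfrak h_\calW(\ka)$ be the least number of dense open subsets of
$([\ka]^\ka,\subseteq^*)$, each meeting $\calW$, whose intersection is
empty.\footnote{We recall the idea of relativizing $\cc{h}$ to an ultrafilter from
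the journal version of \cite{BFFM}, but do not claim that the definitions
coincide.} Choosing a member of $\calW$ from each dense set gives a family with
the SIP and no pseudointersection, so $\cc{p}\leq\mathfrak h_\calW(\ka)$.

\subsection{The meager ideal, unbounded and dominating families}

The numbers $\cc{b}$ and $\cc{d}$ are the least sizes of an unbounded and of a
cofinal subset of ${}^\ka\ka$ under eventual domination. Say that
$f\in{}^\ka2$ \emph{meets} a subset of the tree ${}^{<\ka}2$ if some initial
segment of $f$ lies in it. A subset of ${}^\ka2$ is \emph{comeager} if, for some
$\ka$ dense open subsets of the tree, it contains every $f$ that meets all of
them. Comeager sets are nonempty, and their complements form the meager ideal
$\calM_\ka$. As for any proper ideal containing the singletons, its covering
number and uniformity lie between its additivity and its cofinality. From the
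generalized Cicho\'n diagram \cite{BBFM} we use
\begin{equation}\label{cichon}
\add(\calM_\ka)\leq\cc{b}\leq\cc{d}\leq\cof(\calM_\ka).
\end{equation}

\begin{lem}\label{dense}
Assume $\cc{p}>\Gamma$, and let $\calD$ be a nonempty family of at most $\Gamma$
dense open subsets of ${}^{<\ka}2$. There are dense open sets $E_\beta$, for
$\beta<\ka$, such that every $D\in\calD$ includes some $E_\beta$.
\end{lem}

\begin{proof}
Consider the $\ka$ many functions $t:[\xi,\zeta)\to2$ with $\xi<\zeta<\ka$, and
write $\xi(t)=\xi$. For $D\in\calD$ and $\beta<\ka$ let
\[
T_{D,\beta}=\{t:\ \xi(t)\geq\beta\text{ and }s\cup t\in D
\text{ for all }s:\xi(t)\to2\}.
\]
These sets have the SIP. Indeed, given $\xi<\ka$ and fewer than $\ka$ members of
$\calD$, there are fewer than $\ka$ pairs $(s,D)$ to consider, and we can deal
with them in turn by extending $t$. Let $Y$ be a pseudointersection of the sets
$T_{D,\beta}$, and let $E_\beta$ consist of the nodes that include some $t\in Y$
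with $\xi(t)\geq\beta$. It is open, and it is dense because $\xi(t)$ is unbounded
on $Y$. If $\beta>\xi(t)$ for all $t\in Y\setminus T_{D,0}$, then
$E_\beta\subseteq D$.
\end{proof}

\subsection{Splitting, reaping and independence}

A set $S$ \emph{splits} $X$ if $|X\cap S|=|X\setminus S|=\ka$. The number $\cc{s}$
is the least size of a family containing, for each $X\in[\ka]^\ka$, a set that
splits $X$. The number $\cc{r}$ is the least size of a subfamily of $[\ka]^\ka$
whose members are not all split by one set. The number $\cc{i}$ is the least size
of a maximal independent family. An independent family is maximal exactly when no
set splits all its combinations.

The characteristic functions of the sets splitting a given $X\in[\ka]^\ka$ form a
comeager set, and no set splits all members of an ultrafilter base. Also, the sets
not split by a given $S$ form a dense open family that meets every uniform
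ultrafilter. Hence
\begin{equation}\label{split}
\mathfrak h_\calW(\ka)\leq\cc{s}\leq\non(\calM_\ka),\qquad
\cov(\calM_\ka)\leq\cc{r}\leq\cc{u}.
\end{equation}

\subsection{Maximal almost disjoint families}

Sets $A,B\subseteq\ka$ are \emph{almost disjoint} if $|A\cap B|<\ka$. The number
$\cc{a}$ is the least size of a maximal almost disjoint subfamily of $[\ka]^\ka$
with at least $\ka$ members. We include the usual proof of the following
inequality.

\begin{prop}\label{ba}
$\cc{b}\leq\cc{a}$.
\end{prop}

\begin{proof}
Let $\calA\subseteq[\ka]^\ka$ be almost disjoint with $\ka\leq|\calA|<\cc{b}$, and
pick distinct $A_\xi\in\calA$ for $\xi<\ka$. There is $f:\ka\to\ka$ such that for
each $A\in\calA$ we have $\sup(A\cap A_\xi)\leq f(\xi)$ for all large $\xi$. For
each $\xi$ choose a point of $A_\xi\setminus\bigcup_{\zeta<\xi}A_\zeta$ above
$f(\xi)$. The set of these $\ka$ points is almost disjoint from every member of
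$\calA$.
\end{proof}

\begin{lem}\label{separate}
Assume $\cc{p}>\Gamma$. Let $\calA\subseteq\calP(\ka)$ and
$\calX\subseteq[\ka]^\ka$ have size at most $\Gamma$, with each $A\in\calA$ almost
disjoint from each $X\in\calX$. Then there is $B\subseteq\ka$ with $|B\cap A|<\ka$
for all $A\in\calA$ and $|B\cap X|=\ka$ for all $X\in\calX$.
\end{lem}

\begin{proof}
If $\calX$ is empty, take $B=\emptyset$. Otherwise, consider the subsets
\[
\{s:s\cap A=\emptyset\}\quad(A\in\calA),\qquad
\{s:s\cap X\not\subseteq\beta\}\quad(X\in\calX,\ \beta<\ka)
\]
of $[\ka]^{<\ka}$. Each $X\in\calX$ has $\ka$ points outside the union of any
fewer than $\ka$ members of $\calA$, so these sets have the SIP. Let
$Y\subseteq[\ka]^{<\ka}$ be a pseudointersection and put $B=\bigcup Y$. Fewer than
$\ka$ members of $Y$ meet a given $A\in\calA$, so $|B\cap A|<\ka$. The sets of the
second kind ensure that each $B\cap X$ is unbounded.
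\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{main}]
The model is $W$. It is obtained from the prepared model by the Cohen forcing
followed by $\PP\cap N$, and this two-step iteration is $\ka$-directed closed and
$\ka^+$-cc.

Fix a name for the filter $\calF=\calF_{\ka^*}$, and a partition $\calA\in V$ of
$\ka$ into $\ka$ sets of size $\ka$. In $V[G]$ we have $\cc{p}>\Gamma$ by
Lemma~\ref{iteration}, and each $W_i$ has only $\Gamma$ subsets of $\ka$. So at
step $i$ we can record, besides $x_i$:
\begin{itemize}
\item a sequence $\langle E^i_\beta:\beta<\ka\rangle$, coded as a subset of $\ka$,
given by Lemma~\ref{dense} for the dense open sets in $W_i$;
\item a set $B_i$ given by Lemma~\ref{separate} for $\calA\cup\{B_k:k<i\}$ and the
family of all $X\in[\ka]^\ka\cap W_i$ almost disjoint from all of its members;
\item a pseudointersection $z_i\in\calF$ of $\calF\cap W_i$.
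\end{itemize}
All characteristics below are computed in $W$. By Theorem~\ref{small},
$2^\ka=\Gamma$ and $\cc{u}\leq\ka^*$.

\medskip\noindent
\emph{Category, $\mathfrak b$, $\mathfrak d$, $\mathfrak r$, $\mathfrak u$ and
$\mathfrak s$.}
In $W$, let $C_i$ be the comeager set of those $f$ that meet every $E^i_\beta$.
Each $f\in C_i$ meets all dense open sets in $W_i$. Any $\ka$ dense open sets lie
in a single $W_i$, so every meager set is disjoint from $C_i$ for all large
$i<\ka^*$. Hence $\add(\calM_\ka)\geq\ka^*$ and $\cof(\calM_\ka)\leq\ka^*$, and all
four characteristics of $\calM_\ka$ equal $\ka^*$. By \eqref{cichon} and
\eqref{split}, so do $\cc{b}$, $\cc{d}$, $\cc{r}$ and $\cc{u}$, and
$\cc{s}\leq\ka^*$. No set in $W_i$ splits $x_i$, so $\cc{s}\geq\ka^*$.

\medskip\noindent
\emph{Almost disjointness.}
The family $\calA\cup\{B_i:i<\ka^*,\ |B_i|=\ka\}$ is almost disjoint. Suppose that
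$X\in[\ka]^\ka\cap W$ is almost disjoint from all its members, and hence from every
$B_i$. Taking $i$ with $X\in W_i$ gives $|B_i\cap X|=\ka$, a contradiction. So
$\cc{a}\leq\ka^*$, and equality follows from Proposition~\ref{ba}.

\medskip\noindent
\emph{Independence.}
Put $w_i=y_i\cap z_i$ for $i<\ka^*$. Since $\calF$ is $\ka$-complete, each
$w_\sigma$ agrees with $y_\sigma$ on a set in $\calF$. So both clauses of
Lemma~\ref{key} hold with $w_\sigma$ in place of $y_\sigma$. By (1), each
$w_\sigma$ meets every cobounded set, so the $w_i$ are independent. Let
$X\in\calP(\ka)\cap W$. By (2), after replacing $X$ by its complement if necessary,
there is $\sigma$ with $Z=\ka\setminus(w_\sigma\cap X)\in\calF$. As $Z\in W$, there
is $i\notin\dom\sigma$ with $Z\in W_i$. Then $w_i\subseteq z_i\subseteq^*Z$, so $X$
is almost disjoint from the combination $w_\sigma\cap w_i$. Thus the family is
maximal in $W$, and $\cc{i}\leq\ka^*$.

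Conversely, an independent family of size less than $\ka^*$ is contained in some
$W_i$. All its combinations lie in $W_i$ too, because $\PP$ adds no sequences of
ordinals of length less than $\ka$. Any $f\in C_i$ is Cohen generic over $W_i$, so
$f^{-1}\{1\}$ splits them all. Hence $\cc{i}=\ka^*$.

\medskip\noindent
\emph{Pseudointersections.}
The sequence $\langle x_i:i<\ka^*\rangle$ is a tower in $W$, since a
pseudointersection of it would be split by no set. So
$\cc{p}\leq\cc{t}\leq\ka^*$. Now assume $\Gamma^{<\ka^*}=\Gamma$, so that
$\nu=\ka^*$. Consider a family in $W$ of size less than $\ka^*$ with the SIP. It
still has the SIP in $V[G]$, where it has no new subfamilies of size less than
$\ka$. It is enumerated by a sequence in $V$ of fewer than $\ka^*$ nice names from
$N$, and this sequence belongs to $N$. By Lemma~\ref{iteration} and elementarity,
$N$ contains a nice name forced to be a pseudointersection of their values whenever
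these have the SIP. The value of this name lies in $W$. So
$\cc{p}=\cc{t}=\ka^*$. Finally,
$\cc{p}\leq\mathfrak h_\calW(\ka)\leq\cc{s}=\ka^*$.
\end{proof}

We close with the two remarks promised in the introduction. Neither is used in the
proof.

\begin{rem}\label{hfalse}
The algebra $\calP(\ka)/[\ka]^{<\ka}$ is not $\omega$-distributive; see
\cite{BV,BS}. Here is a direct argument. For $A,B\in[\ka]^\ka$ write $B\prec A$ if
$B\subseteq A$ and $\otp(B\cap\xi)<\otp(A\cap\xi)$ for all $\xi\in B$. Any unbounded
subset of $A$ can be thinned to such a $B$, by choosing its $\zeta$th element $\xi$
with $\otp(A\cap\xi)>\zeta$. Start with the maximal antichain $\{\ka\}$, and
$\omega$ times replace each member $A$ by a maximal antichain below $A$ consisting
of sets $B\prec A$. Suppose that some $X\in[\ka]^\ka$ were almost contained in a
member $A_n$ of the $n$th antichain for every $n$. Then $A_{n+1}\prec A_n$, and some
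$\xi$ lies in every $A_n$. The ordinals $\otp(A_n\cap\xi)$ would be strictly
decreasing.
\end{rem}

\begin{rem}\label{prep}
The Laver preparation preserves all cardinals from $\ka$ on, but it may collapse
smaller ones, here as in \cite{BFFM}. This can be avoided if $2^\delta=\delta^+$ for
every singular strong limit $\delta<\ka$. We used indestructibility only for
$\ka^+$-cc posets. For these, Laver's proof still works if his Easton iteration
forces only at inaccessible stages $\alpha$ where the guessed poset is also
$\alpha^+$-cc.

To see that this iteration preserves cofinalities, let $\lambda<\ka$ be regular.
The part from stage $\lambda$ on is $\lambda$-directed closed. The part below
$\lambda$ is $\lambda$-cc unless its nontrivial stages have a limit $\delta$ such
that $\lambda=\delta$, or $\delta$ is singular and $\lambda=\delta^+$. In these
cases a change of cofinality would make the cofinality of $\lambda$ smaller than
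$\delta$. That is impossible, since for arbitrarily large $\alpha<\delta$ the
iteration factors as a poset of size at most $\alpha$ followed by an
$\alpha$-directed closed one. Without the assumption on singular cardinals, we make
no claim about the effect of the preparation below $\ka$.
\end{rem}

\end{document}
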